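\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A Short Proof of Sobolev Regularity for the Bergman Projection]{A Short Proof of Sobolev Regularity for the Bergman Projection in Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A25, 32W05, 32U10}
\keywords{Bergman projection, Diederich-Forn{\ae}ss index, Hermitian manifolds}

\begin{abstract}
Harrington extended the Sobolev estimates of Berndtsson and Charpentier for the Bergman projection to sections of holomorphic line bundles over Lipschitz domains in Hermitian manifolds. We give a short proof of his theorem. We integrate by parts only with compactly supported sections, so neither boundary conditions nor pseudoconvex subdomains are needed. The proof also improves the constant in the underlying weighted estimate, and an example shows that the new constant is asymptotically sharp.
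\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a relatively compact Lipschitz domain in a complex manifold $M$ of dimension $n\geq 2$, and let $g$ be a smooth Hermitian metric on $M$ with volume element $dV$. Given $\psi\in C^2(M)$, write $P_\psi$ for the orthogonal projection of $L^2(\Omega,e^{-\psi}dV)$ onto its holomorphic elements. We are concerned with the following.

\begin{question}
\label{q:main}
For which $s>0$ does $P_\psi$ preserve the $L^2$ Sobolev space $W^s(\Omega)$?
\end{question}

Barrett \cite{Bar92} showed that no single $s>0$ works for all smoothly bounded pseudoconvex domains in $\mathbb{C}^2$. On the other hand, Berndtsson and Charpentier \cite{BeCh00} proved that if $\Omega\subset\mathbb{C}^n$ has a defining function $\rho$ with $-(-\rho)^b$ plurisubharmonic, $0<b\leq 1$, then the Bergman projection preserves $W^s(\Omega)$ for $0<s<\frac b2$. Such functions go back to Diederich and Forn{\ae}ss \cite{DiFo77}. Cao, Shaw, and Wang \cite{CSW04} treated domains in $\mathbb{CP}^n$. Harrington \cite{Har24} then found a condition that applies in any Hermitian manifold, even when $M$ is not K\"ahler and $\Omega$ is not Stein. Our purpose is to give a simpler proof of his result.

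We use his notation. Let $\nabla$ be the Chern connection of $g$, let $T_\nabla$ be its torsion, and let $\Theta_M$ be the trace of its curvature. For $Z\in T^{1,0}(M)$, the $(2,0)$-form $\tau_\nabla Z^\flat$ is given by $(\tau_\nabla Z^\flat)(W_1,W_2)=\left<T_\nabla(W_1,W_2),Z\right>$. The squared norm of a $(2,0)$-form $\alpha$ is $\sum_{k<\ell}\abs{\alpha(W_k,W_\ell)}^2$, where $\{W_k\}$ is an orthonormal basis of $T^{1,0}$. As usual, a Lipschitz defining function is a Lipschitz function $\rho$ such that $\Omega=\{\rho<0\}$ and $-\rho$ is comparable on $\Omega$ to the distance to $\partial\Omega$.

\begin{thm}[{\cite[Theorem 1.3]{Har24}}]
\label{thm:main}
Let $M$, $\Omega$, and $\psi$ be as above, and let $0\leq a<b\leq 1$. Assume that $\Omega$ has a Lipschitz defining function $\rho$, of class $C^2$ in $\Omega$, such that
\[
  \left((-\rho)^\eta(\Theta_M+\ddbar\psi)-\ddbar(-\rho)^\eta\right)(Z,\bar Z)\geq(-\rho)^\eta\abs{\tau_\nabla Z^\flat}^2
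\]
for all $Z\in T^{1,0}(\Omega)$ and $\eta\in\{a,b\}$. Then $P_\psi$ is bounded on $W^s(\Omega)$ whenever $0\leq s<\frac b2$.
\end{thm}

It costs nothing to work with a holomorphic line bundle $L\rightarrow M$ carrying a $C^2$ Hermitian metric with curvature $\Theta_L$. Let $P$ be the Bergman projection on $L^2(\Omega,L)$. For $t\in\mathbb{R}$, let $L^2_t$ be the Hilbert space of sections of $L$ over $\Omega$ with inner product
\[
  (u,v)_t=\int_\Omega\left<u,v\right>_L(-\rho)^t\,dV
\]
and norm $\norm{\cdot}_t$. Theorem \ref{thm:main} is the case of the next theorem in which $L$ is trivial and $\abs{1}_L^2=e^{-\psi}$. The Sobolev estimate below is Theorem 1.4 of \cite{Har24}.

\begin{thm}
\label{thm:bundle}
Let $M$, $\Omega$, and $L$ be as above, and let $0\leq a<b\leq 1$. Assume that $\Omega$ has a Lipschitz defining function $\rho$, of class $C^2$ in $\Omega$, such that
\begin{equation}
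\label{eq:hypothesis}
  \left((-\rho)^\eta(\Theta_M+\Theta_L)-\ddbar(-\rho)^\eta\right)(Z,\bar Z)\geq(-\rho)^\eta\abs{\tau_\nabla Z^\flat}^2
\end{equation}
for all $Z\in T^{1,0}(\Omega)$ and $\eta\in\{a,b\}$. Then $P$ is bounded on $W^s(\Omega,L)$ whenever $0\leq s<\frac b2$. Moreover, for $a<\eta<b$ and $v\in L^2_{-\eta}$,
\begin{equation}
\label{eq:weighted}
  \norm{Pv}_{-\eta}^2\leq\left(1+\frac{\eta^2}{(b-\eta)(\eta-a)}\right)\norm{v}_{-\eta}^2.
\end{equation}
\end{thm}

The proof in \cite{Har24} begins with a twisted Bochner-Kodaira-Morrey-Kohn-H\"ormander identity for $(0,1)$-forms, with torsion and boundary terms. It continues with a density lemma, a solution operator for a twisted $\dbar$-equation, a comparison of two weighted Bergman projections, and a limit over subdomains. We replace all of this by three short steps: one divergence identity, one cutoff argument, and one application of the Pythagorean theorem. Two observations make this possible. First, adding a small multiple of a smoothing of $\ddbar(-\log(-\rho))$ to $g$ makes the metric complete without changing the differential of its K\"ahler form. Second, for the gradient of a compactly supported section, torsion costs only $\frac12\abs{\tau_\nabla Z^\flat}^2$. The spare half absorbs the change of metric, so one fixed complete metric suffices.

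Avoiding subdomains has a further benefit. Proposition 6.1 of \cite{Har24} concerns increasing unions of pseudoconvex domains with $C^3$ boundaries, and Lemma 7.1 there applies it with every member of the union equal to the Lipschitz domain $\Omega$. It is not apparent to us that \eqref{eq:hypothesis} provides such an exhaustion. Our proof requires none.

Several of our ingredients come from earlier work. The reduction to weighted estimates is due to Berndtsson and Charpentier \cite{BeCh00}. So is the device of moving an orthogonality relation to another weight and absorbing the error, which is related to the estimate of Donnelly and Fefferman \cite{DoFe83}. Recent uses of this device include \cite{Che26} and, with bounded approximations of the weight, \cite[Theorem 2.7]{MaXi26}. The convexity argument giving \eqref{eq:curvature} is Harrington's. Completing a metric by adding a closed form is a technique of Demailly \cite{Dem82}, recently used for non-K\"ahler metrics by Chen and Li \cite{ChLi26}, and the cutoff argument is that of Andreotti and Vesentini \cite{AnVe65}. Proposition \ref{prop:distance} is a form of H\"ormander's estimate \cite{Hor65}. We prove it by the scalar duality argument that is customary for the Brascamp-Lieb inequality (see \cite[Section 2]{BaCo13}). Beyond elementary analysis, we quote three classical results, each stated where it is used: Hardy's inequality, interior elliptic regularity, and the Stein-Weiss interpolation theorem.

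Our proof still works if the right-hand side of \eqref{eq:hypothesis} is multiplied by any constant greater than $\frac12$ (Remark \ref{rem:half}). We do not know whether the torsion term can be dropped altogether.

Section \ref{sec:Sobolev} recalls how Sobolev norms compare with weighted norms. Section \ref{sec:geometry} constructs the complete metric, and Section \ref{sec:basic} proves the basic estimate. In Section \ref{sec:Bergman} we deduce \eqref{eq:weighted}, and in Section \ref{sec:proof} we finish the proof of both theorems. Section \ref{sec:example} tests the constant in \eqref{eq:weighted} on the ball.

\section{Sobolev Spaces and Weighted Norms}
\label{sec:Sobolev}

Cover $\overline\Omega$ by finitely many coordinate patches $U_j$, each relatively compact in a larger patch over which $L$ is trivial, so that each $D_j=U_j\cap\Omega$ is a bounded Lipschitz domain in $\mathbb{C}^n$. Choose nonnegative $\chi_j\in C_c^\infty(U_j)$ with sum $1$ on $\overline\Omega$. For $0<s<\frac12$, the norm of $W^s(\Omega,L)$ is $\sum_j\norm{\chi_jv}_{W^s(D_j)}$, where
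\[
  \norm{G}^2_{W^s(D)}=\int_D\abs{G}^2+\int_D\int_D\frac{\abs{G(x)-G(x')}^2}{\abs{x-x'}^{2n+2s}}\,dx\,dx'.
\]
The following lemma is standard (see \cite{Det81}, \cite{JeKe95}, and \cite{BeCh00}). We include a proof for completeness.

\begin{lem}
\label{lem:Sobolev}
Let $0<s<\frac12$. Then $\norm{v}_{-2s}\leq C\norm{v}_{W^s(\Omega,L)}$ for every section $v$, and $\norm{f}_{W^s(\Omega,L)}\leq C\norm{f}_{-2s}$ for every holomorphic section $f$.
\end{lem}

\begin{proof}
Fix $j$, drop it from the notation, and let $\delta$ be the Euclidean distance to $\partial D$. On $\Omega\cap\supp\chi$, $\delta$ is comparable to $-\rho$. The first claim therefore follows from Hardy's inequality $\norm{\delta^{-s}G}_{L^2(D)}\leq C\norm{G}_{W^s(D)}$, which holds on bounded Lipschitz domains for $0<s<\frac12$ \cite[Section 1.4.4]{Gri85}.

For the second, let $G\in C^1(D)$ and $x,x+y\in D$. If $\delta(x)\geq2\abs{y}$, the segment from $x$ to $x+y$ lies in $\{\delta\geq\abs{y}\}$. Otherwise both endpoints lie in $\{\delta<3\abs{y}\}$. Hence
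\[
  \int_{D\cap(D-y)}\abs{G(x+y)-G(x)}^2dx\leq\abs{y}^2\int_{\{\delta\geq\abs{y}\}}\abs{dG}^2+4\int_{\{\delta<3\abs{y}\}}\abs{G}^2.
\]
Integrating against $\abs{y}^{-2n-2s}dy$ gives
\[
  \norm{G}^2_{W^s(D)}\leq C\int_D\left(\delta^{2-2s}\abs{dG}^2+\delta^{-2s}\abs{G}^2\right).
\]
With $G=\chi f$, it remains to bound $\chi\delta^{1-s}df$ in $L^2(D)$. The function $\zeta=\chi\max\{\delta^{1-s}-\epsilon,0\}$ is Lipschitz with compact support in $D$, and $\abs{d\zeta}\leq C\delta^{-s}$. In $L^2(D)$, integration by parts gives $\norm{\partial(\zeta f)}=\norm{\dbar(\zeta f)}=\norm{f\dbar\zeta}$. Thus $\norm{\zeta\,df}\leq2\norm{f\,d\zeta}\leq C\norm{f}_{-2s}$, and we let $\epsilon\rightarrow0$.
\end{proof}

\section{A Complete Hermitian Metric}
\label{sec:geometry}

From here through Section \ref{sec:Bergman}, we assume the hypotheses of Theorem \ref{thm:bundle}. In holomorphic coordinates we write $\partial_j=\partial/\partial z_j$, $\partial_{\bar j}=\partial/\partial\bar z_j$, and $g_{j\bar k}=\left<\partial_j,\partial_k\right>$. All other subscripts $j$, $\bar k$, etc., on functions denote derivatives. Sections of $L$ are identified with functions by means of a local holomorphic frame, whose squared length we denote by $e^{-\psi}$. The Chern connection satisfies $\left<\nabla_{\partial_k}\partial_\ell,\partial_j\right>=\partial_kg_{\ell\bar j}$, which gives the usual formulas $\Theta_M=-\ddbar\log\det(g_{j\bar k})$ and
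\begin{equation}
\label{eq:torsion}
  (\tau_\nabla Z^\flat)(\partial_k,\partial_\ell)=\sum_j(\partial_kg_{\ell\bar j}-\partial_\ell g_{k\bar j})\overline{Z^j}\quad\text{for }Z=\sum_jZ^j\partial_j.
\end{equation}
Likewise $\Theta_L=\ddbar\psi$.

Set $\phi=-\log(-\rho)$. This is a $C^2$ function on $\Omega$ that is bounded below and has compact sublevel sets. Since $(-\rho)^\eta=e^{-\eta\phi}$, \eqref{eq:hypothesis} says that
\begin{equation}
\label{eq:hypothesis_phi}
  (\Theta_M+\Theta_L+\eta\ddbar\phi)(Z,\bar Z)-\abs{\tau_\nabla Z^\flat}^2\geq\eta^2\abs{Z\phi}^2\quad\text{for }\eta\in\{a,b\}.
\end{equation}
Now fix $\eta\in(a,b)$. The left-hand side of \eqref{eq:hypothesis_phi} is affine in $\eta$, so a convex combination of the two inequalities gives
\begin{equation}
\label{eq:curvature}
  (\Theta_M+\Theta_L+\eta\ddbar\phi)(Z,\bar Z)-\abs{\tau_\nabla Z^\flat}^2\geq c\abs{Z\phi}^2,
\end{equation}
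where
\[
  c=(a+b)\eta-ab=\eta^2+(b-\eta)(\eta-a)>\eta^2.
\]

\begin{lem}
\label{lem:metric}
There is a smooth Hermitian metric $\tilde g$ on $\Omega$ such that $\tilde g\geq\frac34g$, $\abs{\dbar\phi}_{\tilde g}$ is bounded, and
\begin{equation}
\label{eq:same_torsion}
  \partial_k\tilde g_{\ell\bar j}-\partial_\ell\tilde g_{k\bar j}=\partial_kg_{\ell\bar j}-\partial_\ell g_{k\bar j}.
\end{equation}
\end{lem}

\begin{proof}
Choose a real $\tilde\phi\in C^\infty(\Omega)$ whose complex Hessian differs from that of $\phi$ by at most $1$ in the metric $g$. To do so, split $\phi$ with a locally finite partition of unity and mollify the $m$th piece with error at most $2^{-m}$. Since $\Theta_M+\Theta_L$ is bounded on $\overline\Omega$, the case $\eta=b$ of \eqref{eq:hypothesis_phi} gives a constant $K>0$ with
\[
  \ddbar\tilde\phi(Z,\bar Z)\geq b\abs{Z\phi}^2-K\abs{Z}^2.
\]
Put $\tilde g_{j\bar k}=g_{j\bar k}+\frac1{4K}\tilde\phi_{j\bar k}$. Then $\abs{Z}^2_{\tilde g}\geq\frac34\abs{Z}^2+\frac b{4K}\abs{Z\phi}^2$, and \eqref{eq:same_torsion} holds because third derivatives of $\tilde\phi$ commute.
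\end{proof}

We use $\tilde g$ only to measure forms. The weight $\phi$ is not smoothed, and $dV$, $\Theta_M$, and $\tau_\nabla Z^\flat$ always refer to $g$.

\section{The Basic Estimate}
\label{sec:basic}

In a coordinate patch, $(u,v)_\eta$ is the integral of $u\bar ve^{-F}$ against a fixed multiple $d\lambda$ of Lebesgue measure, where
\[
  F=\psi+\eta\phi-\log\det(g_{j\bar k}),\qquad\ddbar F=\Theta_M+\Theta_L+\eta\ddbar\phi.
\]
Given $u\in C^\infty_c(\Omega,L)$, define an $L$-valued vector field $Z=\sum_jZ^j\partial_j$ and a section $\Box u$ by
\begin{equation}
\label{eq:gradient}
  \sum_j\tilde g_{j\bar k}Z^j=u_{\bar k},\qquad\Box u=-e^F\sum_j\partial_j(e^{-F}Z^j).
\end{equation}
For any section $v\in W^1_{loc}$, integration by parts gives
\begin{equation}
\label{eq:parts}
  (\Box u,v)_\eta=(\dbar u,\dbar v)_\eta,
\end{equation}
where forms are paired using $\tilde g$, so that the local integrand on the right is $\sum_jZ^j\overline{v_{\bar j}}\,e^{-F}d\lambda$. In particular, $\Box u$ is globally defined. So is the section $Z\phi=\sum_jZ^j\phi_j$.

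\begin{prop}
\label{prop:basic}
For every $u\in C_c^\infty(\Omega,L)$, we have $c\norm{Z\phi}_\eta^2\leq\norm{\Box u}_\eta^2$.
\end{prop}

\begin{proof}
From \eqref{eq:gradient} we have $\partial_{\bar k}\Box u=\sum_j\big(F_{j\bar k}Z^j-e^F\partial_j(e^{-F}Z^j_{\bar k})\big)$. The product rule then gives
\begin{multline}
\label{eq:Bochner}
  \Big(\abs{\Box u}^2-\sum_{j,k}F_{j\bar k}Z^j\overline{Z^k}-\sum_{j,k}Z^j_{\bar k}\overline{Z^k_{\bar j}}\Big)e^{-F}\\
  =-\sum_k\partial_{\bar k}\big(e^{-F}\overline{Z^k}\,\Box u\big)-\sum_{j,k}\partial_j\big(e^{-F}\overline{Z^k}Z^j_{\bar k}\big).
\end{multline}
Since $T^{1,0}(M)\otimes L$ is a holomorphic bundle, the $Z^j_{\bar k}$ are the components of a tensor, namely $\dbar Z$. Hence
\[
  X=e^{-\psi-\eta\phi}\Big(\sum_k\overline{Z^k}\,\Box u\,\partial_{\bar k}+\sum_{j,k}\overline{Z^k}Z^j_{\bar k}\,\partial_j\Big)
\]
is a globally defined $C^1$ vector field with compact support. The right-hand side of \eqref{eq:Bochner}, multiplied by $d\lambda$, is $-(\operatorname{div}X)\,dV$, so it integrates to zero. By \eqref{eq:curvature}, it now suffices to prove the pointwise inequality
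\begin{equation}
\label{eq:pointwise}
  \sum_{j,k}Z^j_{\bar k}\overline{Z^k_{\bar j}}\geq-\abs{\tau_\nabla Z^\flat}^2.
\end{equation}

Both sides of \eqref{eq:pointwise} are independent of the coordinates, so we may assume that $(\tilde g_{j\bar k})$ is the identity matrix at the point in question. Substitute \eqref{eq:gradient} in $u_{\bar k\bar\ell}=u_{\bar\ell\bar k}$, and use \eqref{eq:same_torsion} and \eqref{eq:torsion}. At this point we obtain
\[
  Z^k_{\bar\ell}-Z^\ell_{\bar k}=\sum_j(\partial_{\bar k}\tilde g_{j\bar\ell}-\partial_{\bar\ell}\tilde g_{j\bar k})Z^j=\overline{(\tau_\nabla Z^\flat)(\partial_k,\partial_\ell)}.
\]
Therefore
\[
  \sum_{k,\ell}Z^k_{\bar\ell}\overline{Z^\ell_{\bar k}}=\frac14\sum_{k,\ell}\abs{Z^k_{\bar\ell}+Z^\ell_{\bar k}}^2-\frac14\sum_{k,\ell}\abs{Z^k_{\bar\ell}-Z^\ell_{\bar k}}^2\geq-\frac12\abs{\tau_\nabla Z^\flat}^2_{\tilde g}.
\]
Since $\tilde g\geq\frac34g$, every $(2,0)$-form satisfies $\abs{\alpha}^2_{\tilde g}\leq\frac{16}9\abs{\alpha}^2$, and \eqref{eq:pointwise} follows.
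\end{proof}

\begin{rem}
\label{rem:half}
The number $\frac34$ in Lemma \ref{lem:metric} can be replaced by any $\theta\in(0,1)$. The right-hand side of \eqref{eq:pointwise} then improves to $-\frac1{2\theta^2}\abs{\tau_\nabla Z^\flat}^2$. Torsion plays no further role below, so any coefficient greater than $\frac12$ on the right-hand side of \eqref{eq:hypothesis} suffices.
\end{rem}

\section{Weighted Estimates for the Bergman Projection}
\label{sec:Bergman}

Let $A\subset L^2_\eta$ be the closed subspace of holomorphic sections, and let $\Pi$ be the orthogonal projection of $L^2_\eta$ onto $A$. We first dualize the basic estimate.

\begin{prop}
\label{prop:distance}
Suppose that $G\in L^2_\eta$ is locally Lipschitz and that $\dbar G=\gamma\,\dbar\phi$ for some $\gamma\in L^2_\eta$. Then $\norm{G-\Pi G}_\eta^2\leq c^{-1}\norm{\gamma}^2_\eta$.
\end{prop}

\begin{proof}
For $u\in C_c^\infty(\Omega,L)$, \eqref{eq:parts} and Proposition \ref{prop:basic} give
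\[
  \abs{(\Box u,G)_\eta}=\abs{(Z\phi,\gamma)_\eta}\leq c^{-1/2}\norm{\Box u}_\eta\norm{\gamma}_\eta.
\]
So it suffices to show that the sections $\Box u$ form a dense subspace of $A^\perp$. They lie in $A^\perp$ by \eqref{eq:parts}. Let $h\in L^2_\eta$ be orthogonal to all of them; we must show that $h$ is holomorphic.

Locally, with $(\tilde g^{\bar kj})$ the inverse of $(\tilde g_{j\bar k})$, the orthogonality says that $H=e^{-F}\bar h\in L^2_{loc}$ satisfies
\[
  \sum_{j,k}\partial_{\bar k}(\tilde g^{\bar kj}\partial_jH)=-\sum_{j,k}\partial_{\bar k}(\tilde g^{\bar kj}F_jH)\in W^{-1}_{loc}.
\]
A distribution whose image under a second order elliptic operator with smooth coefficients lies in $W^{-1}_{loc}$ belongs to $W^1_{loc}$ \cite[Chapter 6]{Fol95}. Since $F$ is $C^2$, we get $h\in W^1_{loc}$. By \eqref{eq:parts} and mollification, $(\dbar u,\dbar h)_\eta=0$ for every compactly supported $u\in W^1$. Take $u=\chi_m^2h$, where $\chi_m=\max\{1-\phi/m,0\}$. Then
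\[
  \norm{\chi_m\dbar h}_\eta^2=-2(h\,\dbar\chi_m,\chi_m\dbar h)_\eta,
\]
so $\norm{\chi_m\dbar h}_\eta\leq\frac2m\sup_\Omega\abs{\dbar\phi}_{\tilde g}\norm{h}_\eta$. The supremum is finite by Lemma \ref{lem:metric}. Letting $m\rightarrow\infty$, Fatou's lemma gives $\dbar h=0$.
\end{proof}

We now construct $Pv$ inside $L^2_{-\eta}$. When $a>0$, we cannot truncate the weight $e^{-\eta\phi}$, because \eqref{eq:hypothesis} may fail for small exponents. We keep this weight fixed and truncate the factor $e^{\eta\phi}$ that cancels it.

\begin{prop}
\label{prop:Bergman}
For every $v\in L^2_{-\eta}$, we have $\norm{Pv}_{-\eta}^2\leq\frac c{c-\eta^2}\norm{v}^2_{-\eta}$.
\end{prop}

\begin{proof}
Let $w=e^{\eta\phi}$, and let $w_m=\min\{w,m\}$ for $m\geq1$. Note that $L^2_{-\eta}\subset L^2_0\subset L^2_\eta$ and that multiplication by $w$ is an isometry of $L^2_{-\eta}$ onto $L^2_\eta$. Since $w_m$ lies between two positive constants, $(w_mf,h)_\eta$ is an equivalent inner product on $A$. The Riesz representation theorem gives $f_m\in A$ with
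\[
  (w_mf_m,h)_\eta=(wv,h)_\eta\quad\text{for all }h\in A.
\]
Thus $G_m=w_mf_m\in L^2_\eta$ satisfies $\Pi G_m=\Pi(wv)$. Moreover, $\dbar G_m=\gamma\,\dbar\phi$ almost everywhere, where $\gamma=\eta G_m$ on $\{w<m\}$ and $\gamma=0$ elsewhere. By Proposition \ref{prop:distance},
\[
  \norm{G_m}^2_\eta=\norm{\Pi(wv)}_\eta^2+\norm{G_m-\Pi G_m}_\eta^2\leq\norm{v}^2_{-\eta}+\frac{\eta^2}c\norm{G_m}_\eta^2.
\]
Hence $\norm{G_m}_\eta^2\leq\frac c{c-\eta^2}\norm{v}_{-\eta}^2$.

A subsequence of $\{G_m\}$ converges weakly in $L^2_\eta$. Write the limit as $wf$, so that $\norm{f}^2_{-\eta}\leq\frac c{c-\eta^2}\norm{v}_{-\eta}^2$ and $\Pi(wf)=\Pi(wv)$. On each relatively compact open subset of $\Omega$ we have $G_m/w=f_m$ for large $m$, so $f$ is holomorphic. Finally, every holomorphic $h\in L^2_0$ belongs to $A$, and so
\[
  (f-v,h)_0=(wf-wv,h)_\eta=0.
\]
Therefore $f=Pv$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:bundle}}
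\label{sec:proof}

It suffices to prove Theorem \ref{thm:bundle}. Since $c-\eta^2=(b-\eta)(\eta-a)$, Proposition \ref{prop:Bergman} is exactly \eqref{eq:weighted}.

The Sobolev estimate is trivial for $s=0$. Given $0<s<\frac b2$, choose $\eta$ with $\max\{a,2s\}<\eta<b$. Then $P$ is bounded on both $L^2_0$ and $L^2_{-\eta}$. By the Stein-Weiss theorem \cite{StWe58}, a linear operator that is bounded on $L^2(\mu)$ and on $L^2(w\mu)$ is bounded on $L^2(w^t\mu)$ for $0<t<1$. Hence $P$ is bounded on $L^2_{-2s}$. Since $s<\frac12$ and $Pv$ is holomorphic, Lemma \ref{lem:Sobolev} gives
\[
  \norm{Pv}_{W^s(\Omega,L)}\leq C\norm{Pv}_{-2s}\leq C'\norm{v}_{-2s}\leq C''\norm{v}_{W^s(\Omega,L)}.
\]
This completes the proof. \qed

\section{An Example}
\label{sec:example}

Let $\Omega$ be the unit ball in Euclidean $\mathbb{C}^n$, with $\psi=0$ and $\rho=\abs{z}^2-1$. We may take $a=0$ and $b=1$. Then \eqref{eq:weighted} bounds the squared norm of $P$ on $L^2_{-\eta}$ by $(1-\eta)^{-1}$, whereas the constant in \cite[Proposition 6.1]{Har24} gives $(1-\sqrt\eta)^{-2}$.

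For a lower bound, fix $m\in\mathbb{N}$ and set
\[
  I_t=\norm{z_1^m}_t^2=\frac{\pi^nm!\,\Gamma(1+t)}{\Gamma(n+m+1+t)}\quad\text{for }t>-1.
\]
If $v=(1-\abs{z}^2)^\eta z_1^m$, orthogonality of the monomials gives $Pv=(I_\eta/I_0)z_1^m$. Hence
\[
  \frac{\norm{Pv}^2_{-\eta}}{\norm{v}^2_{-\eta}}=\frac{I_\eta I_{-\eta}}{I_0^2}\longrightarrow\Gamma(1+\eta)\Gamma(1-\eta)=\frac{\pi\eta}{\sin\pi\eta}\quad\text{as }m\rightarrow\infty.
\]
This limit is asymptotic to $(1-\eta)^{-1}$ as $\eta\rightarrow1$, so the constant in \eqref{eq:weighted} is asymptotically sharp on the ball.

\begin{thebibliography}{99}

\bibitem{AnVe65}
A. Andreotti and E. Vesentini, \emph{Carleman estimates for the Laplace-Beltrami equation on complex manifolds}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{25} (1965), 81--130.

\bibitem{Bar92}
D. E. Barrett, \emph{Behavior of the Bergman projection on the Diederich-Forn{\ae}ss worm}, Acta Math. \textbf{168} (1992), 1--10.

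\bibitem{BaCo13}
F. Barthe and D. Cordero-Erausquin, \emph{Invariances in variance estimates}, Proc. Lond. Math. Soc. \textbf{106} (2013), 33--64.

\bibitem{BeCh00}
B. Berndtsson and P. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem{CSW04}
J. Cao, M.-C. Shaw, and L. Wang, \emph{Estimates for the $\dbar$-Neumann problem and nonexistence of $C^2$ Levi-flat hypersurfaces in $\mathbb{CP}^n$}, Math. Z. \textbf{248} (2004), 183--221.

\bibitem{Che26}
B.-Y. Chen, \emph{The weight-lowering technique and the Ohsawa-Takegoshi extension theorem}, arXiv:2612.27301, 2026.

\bibitem{ChLi26}
J. Chen and Y. Li, \emph{The finiteness of $L^2$ Dolbeault cohomology groups}, arXiv:2611.33696, 2026.

\bibitem{Dem82}
J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

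\bibitem{Det81}
J. Detraz, \emph{Classes de Bergman de fonctions harmoniques}, Bull. Soc. Math. France \textbf{109} (1981), 259--268.

\bibitem{DiFo77}
K. Diederich and J. E. Forn{\ae}ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

\bibitem{DoFe83}
H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. \textbf{118} (1983), 593--618.

\bibitem{Fol95}
G. B. Folland, \emph{Introduction to partial differential equations}, second ed., Princeton University Press, 1995.

\bibitem{Gri85}
P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, Boston, 1985.

\bibitem{Har24}
P. S. Harrington, \emph{Sobolev regularity for the Bergman projection on relatively compact domains in Hermitian manifolds}, arXiv:2410.12715, 2024.

\bibitem{Hor65}
L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

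\bibitem{JeKe95}
D. Jerison and C. E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem{MaXi26}
G. Marinescu and X. Xing, \emph{Parameter dependence of weighted Bergman kernels beyond smoothness}, arXiv:2609.24258, 2026.

\bibitem{StWe58}
E. M. Stein and G. Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

\end{thebibliography}
\end{document}
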